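# The six-fifths bound for half-integer square points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haddadan and Newman proved that, for every half-integer square point $x$, the vector $\frac97x$ dominates a convex combination of 2-edge-connected spanning multigraphs. We improve $\frac97$ to $\frac65$, which is best possible, and construct the combination in polynomial time. This proves the six-fifths conjecture for these points. The same method rounds every half-integer solution of the cut LP for 2-edge-connected spanning *subgraphs* within a factor $\frac32$. It also improves the polynomial-time uniform cover of 3-edge-connected graphs from $\frac78$ to $\frac45$.

## 1. Introduction

Graphs may have parallel edges. We abbreviate "$k$-edge-connected" to "$k$EC". For $\emptyset\ne S\subsetneq V$, the *cut* $\delta(S)$ is the set of edges leaving $S$, and $d(S)=|\delta(S)|$. Let
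$$\mathrm{LP}(G)=\{x\in\mathbb R_{\ge0}^E:\ x(\delta(S))\ge2\text{ for every cut }\delta(S)\}.$$
A *multigraph* of $G$ may use an edge several times, and a *subgraph* may not. The *six-fifths conjecture* of Alexander, Boyd and Elliott-Magwood [1] says that, for every $x\in\mathrm{LP}(G)$, the vector $\frac65x$ dominates a convex combination of 2EC spanning multigraphs.

Following Haddadan and Newman [11], a feasible point $x$ with support graph $X$ is a *half-integer square point* if:

- every edge of $X$ has value $\frac12$ or $1$;
- the half-edges form vertex-disjoint 4-cycles, called *squares*;
- the 1-edges form vertex-disjoint paths, called *1-paths*, whose ends are exactly the corners of the squares;
- replacing each 1-path by one edge gives a 3EC cubic graph.

### Previous results

For general $x$, the factor $\frac32$ is classical [14], and it was improved by a tiny constant in [12]. For half-integer $x$, Carr and Ravi [7] proved $\frac43$, and Boyd et al. [3] made this algorithmic. Boyd and Legault [4] proved $\frac65$ for half-integer triangle points. For half-integer square points, the best bounds I know are those in [11]: the optimal factor lies between $\frac65$ and $\frac97$.

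For subgraphs, consider a feasible $x\in\{\frac12,1\}^E$. If the 1-edges form a connected spanning subgraph, it suffices to use each half-edge with probability $\frac23$ [9, 2]. Combining this with two edge-disjoint spanning trees, as in [6], handles all such $x$. That argument gives probability $\frac12+\frac12\cdot\frac23=\frac56$, hence the factor $\frac53$, which is the best I know. Probability $\frac{13}{16}$ is obtained in [11] when the half-edges form a 2-factor of a 3EC cubic graph.

For a 3EC graph, $\frac45\chi^E$ [4] and even $\frac79\chi^E$ [13] are convex combinations of 2EC spanning subgraphs, but those proofs do not run in polynomial time. The polynomial-time bounds in [11] are $\frac78$ for subgraphs and $\frac{41}{47}$ for multigraphs.

### New results

**Theorem A.** *For every half-integer square point $x$, the vector $\frac65x$ dominates a convex combination of 2EC spanning multigraphs of its support. No smaller constant works for all such points.*

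**Theorem B.** *Let $x\in\mathrm{LP}(G)\cap\{\frac12,1\}^E$, and let $R$ be its set of half-edges. Then $\chi^E-\frac14\chi^R$, which is at most $\frac32x$, is a convex combination of 2EC spanning subgraphs of $G$.*

**Theorem C.** *For every 3EC graph, $\frac45\chi^E$ is a convex combination of 2EC spanning subgraphs.*

*In all three theorems, the combination can be found in deterministic polynomial time.*

Theorem A is the main result. Its lower bound is known [11], and we include a short proof. In Theorem C only the polynomial running time is new.

As in [11], we mix a Hamiltonian cycle with solutions that double some 1-paths in order to save half-edges. We reduce the choice of these paths to an edge-deletion problem in an auxiliary cubic graph, and solve it by a new rooted induction. The induction builds on gluing over small cuts [7, 4], deleting an edge and suppressing its ends [4], and the recursion with modified costs of [3].

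## 2. Removable sets

An edge set $M$ of a 2EC graph $G$ is *removable* if $G-M$ is 2EC. Subsets of removable sets are removable. In a cubic graph, every removable set is a matching.

A cut is *nontrivial* if both sides have at least two vertices. The only 2EC cubic graph on two vertices consists of three parallel edges. Every larger 3EC cubic graph is simple.

### 2.1 Two operations

For a 3-cut $\delta(S)$, let $G_{\rm in}=G/(V\setminus S)$ and $G_{\rm out}=G/S$. Every cut of either graph is a cut of $G$.

**Lemma 1.** *If $I$ is removable in $G_{\rm in}$, $O$ is removable in $G_{\rm out}$, and $I\cap\delta(S)=O\cap\delta(S)$, then $I\cup O$ is removable in $G$.*

*Proof.* Let $K=G-(I\cup O)$. Every component of $K[S]$ is left by at least two edges of $\delta(S)$. There are only three such edges, so $K[S]$ is connected. Likewise $K[V\setminus S]$ is connected, and so is $K$. A bridge of $K$ would remain a bridge after contracting a side that does not contain it. Both contractions are 2EC, so there is no bridge. ∎

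We also use the following fact.

**(F)** A cycle of $G$ either lies in $G[S]$, or its image in $G_{\rm out}$ contains a cycle.

Indeed, in the second case the image is nonempty and has all degrees even.

For the second operation, let $G$ be a 3EC cubic graph on at least four vertices, and let $e=uv$. For $z\in\{u,v\}$, name the other two edges at $z$ as $h_z$ and $k_z$, in either order. The cubic graph $G\ominus e$ is obtained by deleting $e$ and replacing each path $h_z,k_z$ by a single edge $m_z$. For an edge set $D$ of $G\ominus e$, let $\widehat D$ be obtained by replacing each $m_z\in D$ by $h_z$.

**Lemma 2.**

1. *If $M'$ is removable in $G\ominus e$, then $\widehat{M'}$ is removable in $G$. If also $m_u,m_v\notin M'$, then $\widehat{M'}+e$ is removable.*
2. *Every cut $D=\delta(A')$ of $G\ominus e$ extends to a cut $\delta(A)$ of $G$ with $A\setminus\{u,v\}=A'$ and $\delta(A)-e=\widehat D$. Hence $G\ominus e$ is 2EC, and if $|D|=2$, then $\widehat D+e$ is a nontrivial 3-cut of $G$.*

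*Proof.* (1) In $(G\ominus e)-M'$, subdivide each edge $m_z$ that is present by the vertex $z$. If both are present, the result is $G-\widehat{M'}-e$. Otherwise, add the path or cycle formed by $e$ and the edges $k_z$ with $m_z\in M'$. This is an ear, and adding it gives $G-\widehat{M'}$. Subdividing edges and adding ears preserve 2-edge-connectivity.

(2) Put each $z\in\{u,v\}$ on the same side as the other end of $k_z$. Then $\delta(A)-e=\widehat D$, so $|D|\ge d(A)-1\ge2$. If $|D|=2$, then $e\in\delta(A)$. In that case each side contains one of $u,v$ and a vertex of $G\ominus e$. ∎

### 2.2 A rooted recursion

Fix $p\in\{\frac14,\frac15\}$. An *instance* consists of a 2EC cubic graph $G$, a set $R\subseteq E$, a root $s\in V$, and rational edge weights $w$ that vanish outside $R$. Weights may be negative. A distribution of removable sets $M\subseteq R$ is *good* if

- **(G1)** $\Pr[f\in M]=p$ for every $f\in R\cap\delta(s)$;
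- **(G2)** $\mathbb E\,w(M)\ge p\,w(R)$.

Distributions are stored as explicit lists. We use four simple observations.

*Four outcomes suffice.* The trace $M\cap\delta(s)$ is empty or a single edge, and it is empty with probability at least $1-3p>0$. Replace all outcomes with the same trace by the heaviest of them.

*We may assume $w\ge0$.* Given (G1), the weights on $\delta(s)$ do not affect (G2), so set them to zero. Set every other negative weight to zero, and afterwards discard those edges from all outcomes.

*We may enlarge $R$.* Give the new edges weight zero, and afterwards discard them.

*The two-vertex case is immediate.* Take $M=\{f\}$ with probability $p$ for each $f\in R$, and $M=\emptyset$ otherwise.

**Lemma 3 (cut step).** *Let $\delta(S)$ be a nontrivial 3-cut with $s\notin S$. Root $G_{\rm in}$ and $G_{\rm out}$ at the image of $s$, and let them inherit $R$. A good distribution for $G$ can be computed by solving one instance on each of these graphs. Its outcomes are unions $I\cup O$ as in Lemma 1.*

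*Proof.* Put $D=R\cap\delta(S)$. Solve $G_{\rm in}$ with the weights $w$. Let $I_0$ be its outcome with empty trace, and let $I_f$ be the one with trace $\{f\}$, for $f\in D$. Let $a_0$ and $a_f$ be the weights of their parts inside $G[S]$. Goodness gives
$$a_0+p\sum_{f\in D}(a_f-a_0)\ge p\,w(E(G[S])).$$

Solve $G_{\rm out}$ with $w'(f)=w(f)+a_f-a_0$ for $f\in D$, and $w'=w$ elsewhere. An outcome $O$ contains at most one edge of $D$. Put $M=O\cup I_f$ if it contains $f\in D$, and $M=O\cup I_0$ otherwise.

Then $M$ is removable by Lemma 1, (G1) is inherited from $G_{\rm out}$, and $w(M)=w'(O)+a_0$. Therefore
$$\mathbb E\,w(M)\ge p\,w(E(G_{\rm out}))+p\sum_{f\in D}(a_f-a_0)+a_0\ge p\,w(R).\qquad∎$$

**Lemma 4 (edge step).** *Let $G$ be 3EC with at least four vertices, and let $w\ge0$. Let $e=uv\in R$ avoid $s$. Suppose that $k_u,k_v\notin R\cap\delta(s)$ and*
$$(1-3p)\,w(e)\ge p\,\bigl(w(k_u)+w(k_v)\bigr).\tag{1}$$
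*Let $R'$ consist of the unchanged edges of $R$ in $G\ominus e$, together with those $m_z$ for which $h_z\in R$. A good distribution for $G$ can be computed by solving one instance on $(G\ominus e,R',s)$. An outcome $M'$ of that instance becomes $M=\widehat{M'}+e$ if $m_u,m_v\notin M'$, and $M=\widehat{M'}$ otherwise.*

*Proof.* Put $w'(m_z)=w(h_z)-w(e)$ for $m_z\in R'$, and $w'=w$ on the rest of $R'$. The set $M$ is removable by Lemma 2. Every edge of $R\cap\delta(s)$ is unchanged or is some $h_z$, so (G1) holds.

In both cases $w(M)\ge w'(M')+w(e)$. Moreover,
$$w'(R')\ge w(R)-3w(e)-w(k_u)-w(k_v).$$
Together with (1), these inequalities give (G2). ∎

A recursion made of these steps takes polynomial time. A cut step splits the quantity $|V|-2$ into two positive parts, and an edge step decreases it, so there are $O(|V|)$ steps. After scaling, all weights are integers. Each step increases their $\ell_1$-norm by at most a constant factor.

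We pass from weights to exact marginals by the standard argument of Carr and Vempala [8].

**Lemma 5.** *Let $\mathcal F$ be a family of subsets of $R$. Suppose that, for every rational $w$, we can find in polynomial time a set $M\in\mathcal F$ with $w(M)\ge p\,w(R)$. Then we can find in polynomial time a distribution on $\mathcal F$ with $\Pr[f\in M]=p$ for all $f\in R$.*

*Proof.* Consider the system $w\cdot(\chi^M-p\chi^R)\le-1$, for $M\in\mathcal F$, in the unknown $w$. The algorithm returns a violated inequality for every $w$. The ellipsoid method [10] therefore finds an infeasible subsystem of polynomial size. By Farkas' lemma, a convex combination of its vectors $\chi^M-p\chi^R$ is zero. Linear programming finds this combination. ∎

The heaviest outcome of a good distribution supplies the set required in Lemma 5.

## 3. Removable sets that form forests

**Proposition 6.** *Let $G$ be a 2EC cubic graph with root $s$. Let $N$ be a matching, and put $R=E\setminus N$. Suppose that:*

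- *(i) every 2-cut is contained in $N$;*
- *(ii) $N$ is perfect, or it misses exactly two vertices, namely $s$ and another vertex $t$.*

*Then we can find in polynomial time a distribution of removable sets $M\subseteq R$ such that $\Pr[f\in M]=\frac14$ for all $f\in R$, and $M\cup N$ has no cycle avoiding $s$.*

*Proof.* Call a removable set $M\subseteq R$ *valid* if $M\cup N$ has no cycle avoiding $s$. Subsets of valid sets are valid. By Lemma 5, it suffices to compute, for any weights, a good distribution of valid sets with $p=\frac14$.

We use induction on $|V|$. The two-vertex case is immediate, so assume $|V|\ge4$ and $w\ge0$. The vertices of odd $R$-degree are exactly those missed by $N$. Thus a cut has an odd number of $R$-edges if and only if $t$ exists and the cut separates $s$ from $t$.

**Case 1: some nontrivial 3-cut $\delta(S)$ has at least two $R$-edges.** Take $s\notin S$.

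If the cut has exactly two $R$-edges, then $N$ covers every vertex of $S$. So $N$ is perfect in $G_{\rm in}$, and it misses the same vertices in $G_{\rm out}$ as in $G$. If the cut has three $R$-edges, then $t\in S$, and in both graphs $N$ misses exactly the images of $s$ and $t$.

Hence both graphs satisfy (i) and (ii). Apply the cut step. Its outcomes are valid by (F).

**Case 2: Case 1 fails and $G$ has a 2-cut $\delta(S)=\{n,n'\}$.** Both sides have even size, because $G$ is cubic. Let $u$ be the end of $n$ in $S$. The other two edges at $u$ are in $R$, so they lie inside $S$. If $|S|\ge4$, then $\delta(S-u)$ is a cut as in Case 1. The same argument applies to the other side.

Hence each side consists of two vertices joined by two parallel $R$-edges. Let $M$ consist of one of the four $R$-edges, chosen uniformly. This distribution is good and its outcomes are valid.

**Case 3: Case 1 fails and $G$ is 3EC.** Suppose first that $N$ is perfect. By parity, no nontrivial 3-cut contains an $R$-edge. Move the edge of $N$ at $s$ into $R$. Case 1 still fails, and cycles avoiding $s$ are unaffected. So we may assume that $N$ misses $s$ and $t$.

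Since $G$ is simple, $t$ has two neighbours $v,v'\ne s$. Label them so that $w(tv)\ge w(tv')$. Let $vt'$ be the edge of $N$ at $v$. Apply the edge step with
$$e=tv,\qquad k_t=tv',\qquad k_v=vt'.$$
Inequality (1) holds because $w(k_v)=0$.

Both $m_t$ and $m_v$ belong to $R'$. The complement of $R'$ is the matching $N'=N-vt'$, which misses exactly $s$ and $t'$. If $D$ is a 2-cut of $G\ominus e$, then $\widehat D+e$ is a nontrivial 3-cut of $G$. Its only $R$-edge is $e$, since Case 1 fails. Thus $D\subseteq N'$, and induction applies.

It remains to check that the lifted set $M$ is valid. The vertex $t$ has degree at most one in $M\cup N$, so no cycle of $M\cup N$ passes through $t$. A cycle through $v$ must therefore use $k_v$ and $h_v$, which forces $m_v\in M'$. Hence any cycle of $M\cup N$ avoiding $s$ gives a cycle of $M'\cup N'$ avoiding $s$. There is no such cycle. ∎

For square points we must also exclude cycles through the root. This may reduce the probabilities on $R$. We compensate by sometimes removing edges of $N$, at exactly the rate needed in Section 4.

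**Proposition 7.** *Let $G$ be a 2EC cubic graph on $q\ge4$ vertices. Let $N$ be a perfect matching that contains every 2-cut, and put $R=E\setminus N$. In polynomial time we can find $\beta\in\{0,1/q\}$ and a distribution of removable sets $M\subseteq E$ such that $M\cup N$ is always a forest and*
$$\Pr[f\in M]=\begin{cases}\beta,&f\in N,\\ (1-3\beta)/4,&f\in R.\end{cases}$$

*Proof.* We will couple pairs of distributions so that specified events of equal probability coincide. If this is done greedily, the number of outcomes is at most the sum of the two original numbers.

**Suppose that $G$ has a 2-cut $\{n,n'\}$.** Let its sides be $S_1,S_2$, and write $n=u_1u_2$ with $u_i\in S_i$. Form $G_i$ from $G[S_i]$ by joining the ends of $n$ and $n'$ with a new matching edge $n_i$. Equivalently, contract $S_{3-i}+u_i$ to the vertex $u_i$ and rename $n'$ as $n_i$. Thus $G_i$, rooted at $u_i$, satisfies the hypotheses of Proposition 6.

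Let $M_i$ be the resulting random set. It contains an edge at $u_i$ with probability exactly $\frac12$. Couple $M_1$ and $M_2$ so that this happens for exactly one $i$, and put $M=M_1\cup M_2$.

Each graph $G[S_i]-M_i$ is connected. Hence $G-M$ is connected, and $n,n'$ lie on a cycle of it. Every other edge of $G-M$ lies on a cycle of some $G_i-M_i$, in which $n_i$ can be replaced by a path through the other side. So $M$ is removable.

A cycle of $M\cup N$ through $u_1$ or $u_2$ would use $n$ and an $M$-edge at both ends of $n$. The coupling excludes this. Any other cycle avoids $n$, hence also $n'$, and is excluded by Proposition 6. This proves the statement with $\beta=0$.

**Suppose that $G$ is 3EC.** We first prove a claim.

*Claim.* Let $e=uv\in R$, and choose any $h_u\in\delta(u)-e$ and $h_v\in\delta(v)-e$. We can find a distribution of removable sets $M$, with $M\cup N$ a forest, that has the following marginals. The edges $h_u,h_v$, and all $R$-edges avoiding $u$ and $v$, have probability $\frac14$. All other edges have probability zero.

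We use induction on $|V|$. Suppose that $e$ lies in a nontrivial 3-cut. By parity, the cut is $\{e,f,n\}$ with $f\in R$ and $n\in N$. Its edges are pairwise disjoint, since moving a common end across the cut would give a smaller cut.

Apply induction to $G_{\rm in}$ and $G_{\rm out}$ with the edge $e$. Keep the given choice at the original end of $e$, and choose $f$ at the contracted end. In both distributions, the trace on the cut is $\{f\}$ with probability $\frac14$ and empty otherwise. Couple equal traces and take unions. Lemma 1 and (F) give the claim.

If $e$ lies in no nontrivial 3-cut, then $G\ominus e$ is 3EC by Lemma 2. Let $N'$ be $N$ without its edges at $u$ and $v$. In $G\ominus e$, this matching misses exactly the $N$-partners of $u$ and $v$. Take one of them as the root, and let $M'$ be given by Proposition 6. The root has degree at most one in $M'\cup N'$, so $M'\cup N'$ is a forest.

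The set $M=\widehat{M'}$ is removable and has the required marginals. A cycle of $M\cup N$ avoids $e$. If it passes through $z\in\{u,v\}$, it uses both other edges at $z$. One of these is in $R$, and hence in $M$, so $m_z\in M'$. The cycle would therefore give a cycle of $M'\cup N'$, which is impossible. This proves the claim. The construction uses $O(q)$ pieces, so it takes polynomial time.

Now choose $e$ uniformly among the $q$ edges of $R$. Apply the claim with $h_u,h_v$ the edges of $N$ at its ends. Since $G$ is simple, each $N$-edge is adjacent to four $R$-edges, and each $R$-edge is adjacent to two other $R$-edges. The resulting probabilities are
$$\frac4q\cdot\frac14=\frac1q\ \text{ on }N,\qquad \frac{q-3}{q}\cdot\frac14\ \text{ on }R.$$
This is the statement with $\beta=1/q$. ∎

## 4. Proof of Theorem A

Let $X$ be the support of $x$, and let $X^\circ$ be the 3EC cubic graph obtained by replacing the 1-paths with edges. If there is only one square, then $X^\circ=K_4$, and $x$ is the average of two Hamiltonian cycles. Assume that there are at least two squares.

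### 4.1 The auxiliary graph

Boyd and Sebő [5] showed that $X$ has a Hamiltonian cycle $H$ consisting of all 1-edges and two opposite edges of every square. To find it, choose any opposite pair in each square, which gives a 2-factor. Whenever the chosen edges of a square lie on different cycles, switch to its other pair. This merges the two cycles. When no such square remains, every edge of $X$ has both ends on one cycle, so there is only one cycle.

Let $B$ be the set of half-edges in $H$, and let $C$ be the set of remaining half-edges. Define a cubic graph $G$ from $X^\circ$ as follows:

- contract each edge of $C$ to a vertex, writing $c_v$ for the edge that becomes $v$;
- in each square, replace the two now parallel $B$-edges by one edge.

The edges created in the second step form a perfect matching $N$, with one edge for each square. Every edge $f$ of $R=E(G)\setminus N$ corresponds to a 1-path $P_f$.

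We check the hypotheses of Proposition 7. A cut of $G$ with no $N$-edge is a cut of $X^\circ$ whose sides are unions of squares. Its size is even and at least three, so it is at least four.

Suppose a cut $\delta(S)$ has exactly one $N$-edge. As $G$ has at least four vertices, we may assume $|S|\ge2$. Let $u$ be the end of that edge in $S$. The cut $\delta(S-u)$ has no $N$-edge, so it has at least four $R$-edges. At most two of them meet $u$, and the others lie in $\delta(S)$. Hence $d(S)\ge3$.

It follows that $G$ is 2EC and all its 2-cuts lie in $N$.

### 4.2 From removable sets to multigraphs

Write $[\,\cdot\,]$ for the indicator of a statement.

**Lemma 8.** *Let $M$ be removable in $G$, with $M\cup N$ a forest. We can construct two 2EC spanning multigraphs of $X$ whose average multiplicity is:*

- *$1+[f\in M]$ on each edge of $P_f$, for $f\in R$;*
- *$\frac12(1-[n\in M])$ on each $B$-edge of the square of $n\in N$;*
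- *$1-\frac12|M\cap R\cap\delta(v)|$ on $c_v$.*

*Proof.* A *selection* chooses one of the two $B$-edges in each square. Call the ends of the chosen edges *marked*. Every $C$-edge has exactly one marked end. Changing the choice in a square reverses the marks on all four of its corners.

Call a selection *proper* if $P_f$ has exactly one marked end for every $f\in M\cap R$. The set $M\cap R$ is a forest in $G/N$, whose vertices are the squares. We can therefore find a proper selection by choosing arbitrarily at one square of each tree and propagating along the tree. Reversing every choice gives a second proper selection.

For a proper selection, let $Y$ consist of all 1-edges, all $C$-edges and the chosen $B$-edges. Obtain $F$ from $Y$ as follows:

- for each $n\in M\cap N$, delete the chosen $B$-edge of its square;
- for each $f\in M\cap R$, double $P_f$ and delete the $C$-edge at its unmarked end.

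The graph $Y$ is a subdivision of $G$, in which the marked end of $c_v$ represents $v$. An edge of $N$ is represented by the chosen $B$-edge. An edge $f\in M\cap R$ is represented by $P_f$ followed by the $C$-edge at its unmarked end.

Thus $F$ contains a subdivision of $G-M$, which is 2EC. Every remaining vertex lies on a doubled path $P_f$, attached to this subdivision at its marked end. Hence $F$ is 2EC and spanning.

Each $B$-edge is chosen in exactly one of our two selections, and each corner is unmarked in exactly one of them. Since $M$ is a matching, the stated averages follow. ∎

### 4.3 The convex combination

Apply Lemma 8 to the distribution of Proposition 7. Every vertex of $G$ meets two $R$-edges. We obtain a convex combination $z$ of 2EC spanning multigraphs of $X$ with these values:

| | 1-edges | $B$ | $C$ |
|---|---|---|---|
| $z$ | $1+\frac{1-3\beta}{4}$ | $\frac{1-\beta}{2}$ | $\frac{3(1+\beta)}{4}$ |
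| $\chi^H$ | $1$ | $1$ | $0$ |

Put $\lambda=\frac{4}{5(1+\beta)}$ and $y=\lambda z+(1-\lambda)\chi^H$. Then
$$
\begin{aligned}
y_e&=1+\frac{1-3\beta}{5(1+\beta)}\le\frac65&&\text{on 1-edges},\\
y_e&=1-\lambda\,\frac{1+\beta}{2}=\frac35&&\text{on }B,\\
y_e&=\lambda\,\frac{3(1+\beta)}{4}=\frac35&&\text{on }C.
\end{aligned}
$$
So $y\le\frac65x$. Every step of the construction takes polynomial time.

### 4.4 Tightness

We use the $k$-donut, attributed in [11] to Carr and Ravi. Let $k\ge3$. For $i\in\mathbb Z_k$, block $i$ consists of:

- a path from $a_i$ to $b_i$ and a path from $a_i'$ to $b_i'$, each made of two 1-edges of cost $\frac12$;
- two half-edges $a_ia_i'$ and $b_ib_i'$ of cost $1$, called *rungs*.

Consecutive blocks are joined by half-edges $b_ia_{i+1}$ and $b_i'a_{i+1}'$ of cost $2$, called *connectors*. Suppressing the middle vertices of the paths gives a prism, and $x$ is a half-integer square point of cost $5k$.

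Take any 2EC spanning multigraph. Let $g_i$ count its connector copies between blocks $i$ and $i+1$. At most one $g_i$ is zero. Charge to block $i$ its internal cost plus $g=g_{i-1}+g_i$. The charges sum to the total cost.

Suppose $g_{i-1},g_i\ge1$, and let $r$ count the rung copies in block $i$. Each of the two paths costs at least $1$ and is left by at least two edges. Thus the charge is at least $2+g+r$, and $g+2r\ge4$. The charge is therefore at least $6$, except possibly when $(g,r)=(2,1)$.

In that case, each path is left by the rung and by one connector. The two connectors are on opposite sides of the block, so one path has both leaving edges at the same end. Both edges of that path must be doubled, and the charge is again at least $6$.

The total cost is thus at least $6(k-2)$. Since $6(k-2)/(5k)\to\frac65$, no smaller constant works. This completes the proof of Theorem A. ∎

## 5. Subgraphs

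### 5.1 Reduction to cubic graphs

Let $G$ be 3EC. Replace each vertex of degree $\ell$ by the following gadget. Take the prism over an $\ell$-cycle, subdivide every edge of one of its two rims, and attach the original edges to the $\ell$ subdivision vertices. Call the resulting cubic graph $G^*$.

The graph $G^*$ is 3EC. Indeed, a cut with at most two edges must split a gadget. Since prisms are 3EC, the cut must consist of the two gadget edges at one subdivision vertex. Moving that vertex across gives a cut consisting of a single original edge, which is impossible.

A cut of $G^*$ that consists of original edges is a cut of $G$. A removable set of $G^*$ that consists of original edges is removable in $G$.

### 5.2 Proof of Theorem C

It suffices to treat $G^*$, since contracting the gadgets takes 2EC spanning subgraphs to 2EC spanning subgraphs. So let $G$ be cubic and 3EC. Put $p=\frac15$ and $R=E$, and fix a root $s$. We compute a good distribution by induction, assuming $|V|\ge4$ and $w\ge0$.

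If there is a nontrivial 3-cut, apply the cut step. Otherwise, let $e=uv$ be a heaviest edge avoiding $s$. Since $G$ is simple, we can choose $k_u$ and $k_v$ to avoid $s$ as well. Inequality (1) reads $2w(e)\ge w(k_u)+w(k_v)$, which holds. The graph $G\ominus e$ is 3EC by Lemma 2, so the edge step and induction apply.

Lemma 5 now gives a distribution of removable sets with all marginals $\frac15$. Take complements. ∎

### 5.3 Proof of Theorem B

**Proposition 9.** *Let $G$ be a 3EC cubic graph, let $R\subseteq E$, and let $s,t$ be vertices, possibly equal. Suppose every 3-cut contained in $R$ separates $s$ from $t$. Then, for any weights, a good distribution with root $s$ and $p=\frac14$ can be found in polynomial time.*

*Proof.* We use induction, assuming $|V|\ge4$ and $w\ge0$. The hypothesis passes to both contractions of a 3-cut, with the images of $s$ and $t$. By the cut step, we may therefore assume that all 3-cuts are trivial.

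**Choosing $t$.** Call a vertex *full* if its three edges are in $R$. At most one vertex of $V-s$ is full. Enlarge $R$ until it is maximal with this property.

Then exactly one vertex of $V-s$ is full. Otherwise, by maximality, each edge outside $R$ would have both ends in $V-s$ and would be the only such edge at both ends. These edges would form a perfect matching of $V-s$, although $|V|$ is even.

Rename the full vertex of $V-s$ as $t$. The hypothesis still holds. Equivalently:

**(∗)** A cut contained in $R$ that does not separate $s$ from $t$ has at least four edges.

**Choosing an edge at $t$.** For a neighbour $v\ne s$ of $t$, a *blocker* of $v$ is a set $A$ with
$$s,v\in A,\qquad t\notin A,\qquad \delta(A)\subseteq R,\qquad d(A)=4.$$
We claim that at least two neighbours of $t$, other than $s$, have no blocker.

For a blocker $A$ we have $A+t\ne V$, and (∗) gives $d(A+t)\ge4$. Thus $A$ contains only one neighbour of $t$. If $s$ is adjacent to $t$, there are no blockers and the claim follows.

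Otherwise, suppose that two different neighbours have blockers $A_1$ and $A_2$. Their union contains exactly two neighbours of $t$. By (∗),
$$d(A_1\cup A_2)=d\bigl((A_1\cup A_2)+t\bigr)+1\ge5.$$
Submodularity gives $d(A_1\cap A_2)\le3$. All 3-cuts are trivial, so $A_1\cap A_2=\{s\}$. In particular, $\delta(s)\subseteq R$.

Let $j_i$ count the edges from $s$ to the nonempty set $A_i-s$. By (∗), we have $4\le d(A_i-s)=1+2j_i$, so $j_i\ge2$. The sets $A_1-s$ and $A_2-s$ are disjoint, and $s$ has degree three. This contradiction proves the claim.

**The reduction.** Let $v,v'\ne s$ be neighbours of $t$ without blockers, with $w(tv)\ge w(tv')$. Since $v$ is not full, there is an edge $vt'\notin R$. Apply the edge step with $e=tv$, $k_t=tv'$ and $k_v=vt'$. Inequality (1) holds, and $G\ominus e$ is 3EC by Lemma 2.

For the induction, it remains to show that every 3-cut $D\subseteq R'$ separates $s$ from $t'$. Extend $D$ to $\delta(A)$ as in Lemma 2, with $s\in A$. Then $\delta(A)\subseteq R$, so $v$ and $t'$ are on the same side.

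- If $e\notin\delta(A)$, then $d(A)=3$. Hence $t\notin A$, and so $v\notin A$.
- If $e\in\delta(A)$, then $d(A)=4$. Since $A$ is not a blocker of $v$, again $v\notin A$.

In both cases $t'\notin A$, as required. ∎

Now let $x$ and $R$ be as in Theorem B. Feasibility of $x$ implies that $G$ is 2EC, no 2-cut meets $R$, and no 3-cut is contained in $R$.

While there is a 2-cut $\{e,e'\}$, contract $e$ and discard any loop. This preserves feasibility and all edges of $R$. A set $M\subseteq R$ that is removable in $G/e$ is also removable in $G$. Indeed, only $e$ could be a bridge of $G-M$. If it were, the symmetric difference of the cuts $\{e\}$ and $\{e,e'\}$ would make $e'$ a bridge as well.

We may therefore assume that $R$ is empty, in which case there is nothing to prove, or that $G$ is 3EC. In the second case, pass to $G^*$, leaving the gadget edges outside $R$. No 3-cut of $G^*$ is contained in $R$. Proposition 9 and Lemma 5 give a distribution of removable subsets of $R$ with all marginals $\frac14$. Their complements in the original graph prove Theorem B. ∎
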